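\documentclass[superscriptaddress,aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Maximum force and holography:\\ when are they the same principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider all local metric theories of gravity in four dimensions, of any finite derivative order. We prove that a finite bound on the force across horizons implies a finite bound on the entropy per unit area of light-sheets, and that the best constants obey $F_{max}=\hbar c\,\eta_{max}$ exactly. The converse has a single exception, Einstein gravity with a negative cosmological constant. The mere existence of either bound forces the field equations to be Einstein's. Neither saturation of a bound nor the Hawking temperature is assumed.
\end{abstract}
\maketitle

A law of gravity tells how much energy and stress a given geometry must contain. It therefore decides how hard one can pull on a region of space, and how much information one can send into it. Suppose that we do not know the law, and are told only that one of these two quantities has an upper limit. Must the other have a limit too, and what is its value?

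The first limit is the principle of maximum force \cite{gibbons,schiller}, with the value $c^4/4G$. The second is the holographic principle \cite{thooft,susskind,bousso}, with the entropy density $c^3/4G\hbar$ (we set $k_B=1$). Bolotin and Cherkaskiy \cite{bc} argued that the two are equivalent. Their passage from holography to force is an order-of-magnitude estimate based on the temperature of a Schwarzschild black hole. The opposite passage uses Schiller's horizon equation. General relativity thus enters both directions, and it remains unclear whether one principle implies the other or both simply hold in Einstein's theory. Here we decide the question for all local metric theories.

Jacobson \cite{jacobson} derived the Einstein equations from an equality between heat flow and change of area on local horizons. Schiller's derivation from the maximum force \cite{schiller} and Adlam's from the entropy bound \cite{adlam} reduce to Jacobson's by assuming that the bound is saturated. Force bounds have also been studied in particular modified theories \cite{barrow_dadhich} and for static spherical bodies \cite{hod,guha}, and the entropy bound has been extended to some modified theories by replacing the area with another functional \cite{matsuda}. We assume no saturation, no symmetry and no particular theory. From now on $c=\hbar=1$ and the signature is $(-+++)$.

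By a theory of gravity we mean a field equation
\begin{equation}\label{theory}
T^{ab}=E^{ab}(g,\partial g,\dots,\partial^r g),\qquad \nabla_bE^{ab}\equiv0,
\end{equation}
in four dimensions, with $r$ finite. The list of arguments of $E$ at a point is called a jet. We require $E^{ab}$ to be a symmetric tensor, given in all coordinate systems by the same smooth function on the jets of Lorentzian metrics. It need not be polynomial or come from an action. No energy or asymptotic conditions are imposed, so every smooth spacetime is a solution with some conserved source $T^{ab}$. We return to energy conditions below.

The principle of maximum force is false for arbitrary surfaces \cite{jowsey}. Its proponents locate the limit on horizons \cite{schiller,bc}, and we state it there. Let $\Sigma$ be a spacelike two-sphere with future null normals $k$ and $\ell$, $k\cdot\ell=-1$, and let $\theta_k$ be its expansion along $k$. We call $\Sigma$ a horizon if it is marginally trapped and stable \cite{hayward,djr}:
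\begin{equation}\label{horizon}
\theta_k=0,\qquad \delta_{\psi\ell}\,\theta_k\le0\quad\text{for some }\psi>0,
\end{equation}
where $\delta_{\psi\ell}$ is the variation under the displacement $\psi\ell$. The force across it is
\begin{equation}\label{force}
F=\frac12\int_\Sigma T_{ab}k^a\ell^b\,dA .
\end{equation}
For an observer moving normally to $\Sigma$ the integrand is $(\rho+\tau)/2$, where $\rho$ is the energy density and $\tau$ the normal tension. It is the same for all such observers. It equals $\tau$ for a string or a radial electric field, and is at least $\tau$ under the null energy condition. A string threading a black hole crosses the horizon twice, which explains the factor $1/2$. Let $F_{max}$ be the supremum of $F$ over all horizons in all spacetimes. The principle of maximum force is the statement $F_{max}<\infty$.

The holographic principle is stated on light-sheets \cite{bousso}. Take a compact spacelike surface $B$ of area $A$, with or without boundary. Follow a family of future-directed light rays orthogonal to it, with affine tangent $k$ and parameter $0\le\lambda\le\lambda_1$. Let $q^2$ be the area element of the family relative to that of $B$. The rays form a light-sheet if $q>0$ and $\theta=2q'/q\le0$ throughout.

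Since the force principle does not mention information, some link between information and energy is needed. We use the link of Ref.~\cite{bc}: energy $\delta E$ can carry the entropy $\delta E/T$, where $T$ is the Unruh temperature \cite{landauer,unruh}. For the boost generator $(w/q)k$, whose temperature is $1/2\pi$, this gives
\begin{equation}\label{entropy}
S=2\pi\!\int_B\! dA\!\int_0^{\lambda_1}\!\! w\,q\,T_{ab}k^ak^b\,d\lambda,\quad
w(\lambda)=\!\int_\lambda^{\lambda_1}\!\! q\,d\lambda' .
\end{equation}
Here $w$ is the remaining ``dressing time'' of Ref.~\cite{cfl}. For parallel rays $w=\lambda_1-\lambda$, and $S$ is the modular energy in Casini's form of the Bekenstein bound \cite{casini}. For a null shell of energy $E$ that crosses a flat light cone at radius $R$, with the rays followed to the tip, $S=2\pi ER$. Newton's constant does not appear in (\ref{entropy}). Let $\eta_{max}$ be the supremum of $S/A$ over all light-sheets in all spacetimes. The holographic principle is the statement $\eta_{max}<\infty$.

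To compare the two principles, call a theory Einsteinian if
\begin{equation}\label{einstein}
E_{ab}=\mu\,G_{ab}+\nu\,g_{ab}
\end{equation}
with constants $\mu\ge0$ and $\nu$. In the usual notation $\mu=1/8\pi G$ and $\nu=\Lambda/8\pi G$; the degenerate value $\mu=0$ is included for completeness. Our result is the following.

\emph{Theorem.} Every theory (\ref{theory}) falls into one of three cases:
\begin{enumerate}
\item It is Einsteinian with $\nu\ge0$. Both principles hold, and $F_{max}=\eta_{max}=2\pi\mu$.
\item It is Einsteinian with $\nu<0$. Then $\eta_{max}=2\pi\mu$, but $F_{max}=\infty$.
\item It is not Einsteinian. Both principles fail.
\end{enumerate}

The proof begins with theories of the form (\ref{einstein}), for either sign of $\mu$. The geometric identities needed here are known. On a marginally trapped surface \cite{hawking,hayward,djr}
\begin{equation}\label{stab}
\frac{\delta_{\psi\ell}\theta_k}{\psi}=\mathrm{div}\,Y+|Y|^2-K+G_{ab}k^a\ell^b,
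\end{equation}
where $Y=\nabla\ln\psi-\omega$, $\omega$ is the normal connection and $K$ the Gauss curvature. Integration over a horizon gives $\int G_{ab}k^a\ell^b\,dA\le4\pi$. Hence $F\le2\pi\mu$ if $\mu,\nu\ge0$. On the other hand, in the metric
\begin{equation}\label{model}
ds^2=-2\,du\,dv+R_0^2(1-\kappa uv)\,d\Omega^2,\qquad\kappa\ge0,
\end{equation}
the sphere $u=v=0$ is a horizon with $G_{ab}k^a\ell^b=R_0^{-2}-\kappa$, so that
\begin{equation}\label{modelF}
F=2\pi\left[\mu-R_0^2(\mu\kappa+\nu)\right].
\end{equation}
This tends to $2\pi\mu$ as $R_0\to0$, and is unbounded above if $\mu<0$ or $\nu<0$. Thus $F_{max}=2\pi\mu$ for $\mu,\nu\ge0$, and $F_{max}=\infty$ otherwise.

On a light-sheet the Raychaudhuri equation reads $2q''=-(G_{ab}k^ak^b+\sigma^2)q$, with $\sigma$ the shear. Multiplying by $w$ and integrating by parts, we obtain (compare Ref.~\cite{cfl})
\begin{align}
\nonumber\int_0^{\lambda_1}\! wq\,G_{ab}k^ak^b\,d\lambda={}&1-q(\lambda_1)^2+w(0)\theta(0)\\
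\label{ray}&-\int_0^{\lambda_1}\! wq\,\sigma^2d\lambda .
\end{align}
Hence for $\mu\ge0$ and any $\nu$
\begin{equation}\label{gen}
S\le2\pi\mu\,(A-A_1),
\end{equation}
where $A_1$ is the final area. The plane wave $ds^2=-2\,du\,d\lambda+q(\lambda)^2(dx^2+dy^2)$ realizes any positive nonincreasing $q$ on a shear-free light-sheet. Taking $q=\cos\lambda$ and $\lambda_1\to\pi/2$ gives $S/A\to2\pi\mu$. Taking $q=(1+e^{-\lambda})/2$ and $\lambda_1\to\infty$ sends (\ref{ray}) to $-\infty$. Thus $\eta_{max}=2\pi\mu$ for $\mu\ge0$, and $\eta_{max}=\infty$ for $\mu<0$.

Lovelock's theorem \cite{lovelock} states that in four dimensions a symmetric divergence-free tensor built from $g$, $\partial g$ and $\partial^2g$ is a constant linear combination of $G_{ab}$ and $g_{ab}$. It therefore remains to show that both principles fail whenever $E$ really depends on $\partial^rg$ for some $r\ge3$. From now on $r\ge3$ is the highest such order.

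We need to know how a conserved tensor depends on its highest derivatives. Fix a constant symmetric matrix $h_{ab}$. For a constant covector $\xi$, let $X_m(\xi)$ be the derivative on the space of jets along the shift
\[
\partial_{i_1}\cdots\partial_{i_m}g_{ab}\ \to\ \partial_{i_1}\cdots\partial_{i_m}g_{ab}+t\,\xi_{i_1}\cdots\xi_{i_m}h_{ab}.
\]
These operators commute with each other. Put $P^{ab}=X_r(\xi)E^{ab}$. We claim that
\begin{align}
\label{P1}&\xi_bP^{ab}=0,\\
\label{P2}&X_r(\xi)P^{ab}=0,\\
\label{P3}&X_{r-1}(\xi)P^{ab}=0\quad\text{at jets with }\Gamma^a_{bc}=0 .
\end{align}
The first two relations are classical \cite{anderson,olver}, but we prove all three.

If $D_b$ denotes the total derivative, the chain rule gives $X_m(\xi)D_b=D_bX_m(\xi)+\xi_bX_{m-1}(\xi)$. Conservation is the identity
\begin{equation}\label{cons}
D_bE^{ab}+\Gamma^a_{bc}E^{bc}+\Gamma^b_{bc}E^{ac}=0 .
\end{equation}
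Applying $X_{r+1}(\xi)$ gives (\ref{P1}). Applying $X_r(\xi)$ instead, contracting with $\xi_a$ and using (\ref{P1}), we find
\begin{equation}\label{P4}
\xi_a\xi_bX_{r-1}(\xi)E^{ab}=0\quad\text{at jets with }\Gamma^a_{bc}=0 .
\end{equation}
Now write (\ref{P1}) and (\ref{P4}) for the covector $\xi'=\xi+\epsilon\zeta$, and apply $X_r(\xi)$ to both. This is allowed in (\ref{P4}) because $X_r$ does not change $\Gamma$. By (\ref{P1}) and the symmetry of $P$, every term with a free factor $\xi_a$ or $\xi_b$ drops out, leaving
\[
\epsilon\,\zeta_bX_r(\xi')P^{ab}=0,\qquad \epsilon^2\zeta_a\zeta_bX_{r-1}(\xi')P^{ab}=0,
\]
the second at $\Gamma=0$. Divide by the powers of $\epsilon$ and let $\epsilon\to0$. Since $\zeta$ is arbitrary, (\ref{P2}) and (\ref{P3}) follow.

The products $\xi_{i_1}\cdots\xi_{i_r}h_{ab}$ with timelike $\xi$ span all values of $\partial^rg$. So there are a jet at a point $p$, a unit timelike $\xi$ and a matrix $h$ with $P\ne0$. The quantity $P$ is a tensor, since it is the $t$-derivative of $E[g+t\,s^rh/r!]$ at $p$ for any function $s$ with $s(p)=0$ and $ds=\xi$ at $p$. By (\ref{P1}) it is purely spatial. We can therefore choose normal coordinates at $p$ in which
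\begin{equation}\label{P33}
\xi=dx^0,\qquad P_{0b}=0,\qquad P_{33}\ne0 .
\end{equation}
Let $g$ be the metric near $p$ whose components are the Taylor polynomials defined by this jet. We shall see that the single number $P_{33}$ violates both principles.

We start with the holographic principle. Let $B$ be a small surface through $p$ in the slice $x^0=0$, tangent to $\partial_1$ and $\partial_2$. Curve it enough that $\theta<0$ at $p$ along $k=\partial_0+\partial_3$. Choose $\lambda_1$ so small that on the ray from $p$ there is no caustic, $\theta<0$ and $dx^0/d\lambda>1/2$. Now add a thin layer:
\begin{equation}\label{layer}
g_\delta=g+H(x^0)\,h,\qquad H(x)=(-1)^r\,t\,\delta^{r-1}e^{-x/\delta}.
\end{equation}
Here $t$ is fixed and $\delta\to0^+$. For $x\ge0$,
\[
H^{(r)}=\frac t\delta\,e^{-x/\delta},\qquad H^{(r-1)}=-t\,e^{-x/\delta},
\]
and all lower derivatives are $O(\delta)$.

Because $r\ge3$, the metric $g_\delta$ and its first derivatives converge uniformly to those of $g$ in $x^0\ge0$. The second derivatives stay bounded and converge for $x^0>0$. Consider the $g_\delta$-null geodesic that leaves $B$ orthogonally at $p$, normalized by $k^0=1$ there. By the geodesic equation, it and its tangent converge uniformly to the original ray. The Jacobi equation along it is linear, with bounded coefficients that converge for $\lambda>0$ and with convergent initial data. Hence $q$, $\theta$ and $w$ converge uniformly as well.

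For each small $\delta$, the rays from a small enough piece of $B$ therefore form a light-sheet of $g_\delta$. Shrinking this piece to $p$, we get
\begin{equation}\label{Idelta}
\eta_{max}\ge I_\delta\equiv2\pi\int_0^{\lambda_1}wq\,E_{ab}[g_\delta]\,k^ak^b\,d\lambda ,
\end{equation}
with the integral taken on the central ray.

Let $j_\delta$ be the jet of $g_\delta$ with its $r$-th derivatives replaced by those of $g$. Along the ray these jets stay in a compact set. By (\ref{P2}) we have exactly
\begin{equation}\label{split}
E[g_\delta]=E(j_\delta)+\frac t\delta\,e^{-x^0/\delta}P(j_\delta).
\end{equation}
For $\lambda>0$ the jet $j_\delta$ tends to that of $g$. By dominated convergence, the first term contributes to $I_\delta$ the unperturbed value $I_0$, which does not depend on $t$.

In the second term we change the integration variable to $z=x^0/\delta$. At fixed $z$, the jet $j_\delta$ tends to the jet of $g$ at $p$, shifted by $-te^{-z}$ along $X_{r-1}(\xi)$. Since $r-1\ge2$, this shift preserves $\Gamma=0$, and by (\ref{P3}) it does not change $P$. Dominated convergence now gives
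\begin{equation}\label{Ilim}
\lim_{\delta\to0}I_\delta=I_0+2\pi\,t\,w(0)\,P_{33}.
\end{equation}
As $w(0)>0$ and $t$ is any real number, $\eta_{max}=\infty$. So the holographic principle forces the theory to be Einsteinian. If also $\nu\ge0$, the maximum force exists and equals $\eta_{max}$.

Next we start from the maximum force. We first place $p$ on a horizon, tangent to $\partial_1$ and $\partial_2$, without changing $g$ near $p$.

For a graph $x^3=x^3(x^1,x^2)$ in the slice $x^0=0$, the condition $\theta_k=0$ is an analytic quasilinear elliptic equation of second order. By the Cauchy--Kovalevskaya theorem it has a local solution with $x^3=\partial_1x^3=0$ on $x^1=0$. This is a marginally trapped disc through $p$, with $k,\ell=(\partial_0\pm\partial_3)/\sqrt2$ at $p$. Choose coordinates $(u,v,y)$ in which the disc is $u=v=0$, with $\partial_v=k$ and $\partial_u=\ell$ on it. Identify the disc with a part of $S^2$, and let $\chi(y)\in[0,1]$ be a cutoff supported in it and equal to $1$ near $p$. The tensor
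\[
g'=\chi\,g+(1-\chi)(-2\,du\,dv+d\Omega^2)
\]
is a Lorentzian metric near the sphere $\Sigma=\{u=v=0\}$ in $\mathbb R^2\times S^2$, with null normals $\partial_v$ and $\partial_u$. Its expansion $\theta'(y)$ along $\partial_v$ vanishes near $p$.

Multiplying a metric by $e^\phi$ adds $k^a\partial_a\phi$ to $\theta_k$. Therefore $\Sigma$ is marginally trapped in the metric
\begin{equation}\label{conf}
\hat g=\exp\left[-v\,\theta'(y)-uv\,M(y)\right]g'
\end{equation}
for every function $M$. The term with $M$ changes $\delta_{\psi\ell}\theta_k$ by $-M\psi$. Take $M=0$ at first, and choose $\psi>0$ with $\psi(p)=1$, $d\psi(p)=0$ and $\Delta\psi(p)$ large and negative. By (\ref{stab}), $\delta_{\psi\ell}\theta_k<0$ in a neighborhood $V$ of $p$. Then choose $M\ge0$ that vanishes near $p$ and is large outside $V$. Now (\ref{horizon}) holds on all of $\Sigma$, and $\hat g=g$ near $p$.

Put $s=(u+v)/\sqrt2$, so that $ds=\xi$ at $p$. Extend $h$ with constant components in the coordinates $(u,v,y)$, and let $f(y)\ge0$ be a bump function around $p$. Consider
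\begin{equation}\label{gt}
g_t=\hat g+t\,f(y)\,\frac{s^r}{r!}\,h .
\end{equation}
For every $t$ this is a Lorentzian metric near $\Sigma$. On $\Sigma$ it agrees with $\hat g$ through order $r-1\ge2$. Conditions (\ref{horizon}) involve only two derivatives of the metric, so $\Sigma$ remains a horizon, with the same normals and area element. The $r$-th derivatives on $\Sigma$ are shifted along $X_r(ds)$, and (\ref{P2}) gives exactly
\begin{equation}\label{Ft}
F(t)=F(0)+\frac t2\int_\Sigma f\,P_{ab}k^a\ell^b\,dA .
\end{equation}
At $p$ we have $P_{ab}k^a\ell^b=-P_{33}/2\ne0$, so the integral is nonzero if the support of $f$ is small. Hence $F_{max}=\infty$. So the maximum force principle forces the theory to be Einsteinian with $\nu\ge0$. The holographic principle then holds with $\eta_{max}=F_{max}$. This completes the proof of the theorem.

The exceptional second case occurs for ordinary matter. The horizon of an extremal Reissner--Nordstr\"om--anti-de Sitter black hole of radius $R_0$ has the force (\ref{modelF}) with $\kappa=0$,
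\begin{equation}\label{ads}
F=\frac{1}{4G}\left(1+|\Lambda|R_0^2\right),
\end{equation}
which grows without limit, while (\ref{gen}) holds on every light-sheet. Four dimensions are also essential. In dimension $D$, Eq.~(\ref{ray}) holds with $q^2$ replaced by the area element $q^{D-2}$ and with $w'=-q^{D-3}$, so Einstein gravity remains holographic. But the horizons of $\mathbb R^{1,1}\times S^{D-2}$ have $F\propto R_0^{D-4}$ at $\Lambda=0$, which is unbounded for $D>4$.

The third case was proved with arbitrary sources. For the most studied higher-derivative theories we can prove more. Let $E$ come from a smooth Lagrangian $L(g,R_{abcd})$. Up to the Gauss--Bonnet term, its quadratic part at zero curvature is $\alpha R^2+\beta C_{abcd}C^{abcd}$, where $C$ is the Weyl tensor. \emph{If $(\alpha,\beta)\ne(0,0)$, then $F$ and $S/A$ are unbounded even for sources that obey the dominant energy condition on the horizon and on the light-sheet.}

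Such an $E$ is affine in $\partial^4g$, with coefficients that depend only on the metric and its curvature. At zero curvature the fourth-order terms are nonzero numerical multiples of $\alpha(g_{ab}\Box-\nabla_a\nabla_b)R$ and $\beta\nabla^c\nabla^dC_{acbd}$. Denote a diagonal tensor with $T_{11}=T_{22}$ by $(T_{00},T_{33},T_{11})$. Call a tensor dominant if it is positive on every pair of nonzero future causal vectors. Dominant tensors form an open convex cone, and a diagonal tensor is dominant if $T_{00}>|T_{33}|,|T_{11}|$.

If $\alpha\ne0$, the choice $h=g$ gives $P\propto\xi^2(\xi^2g_{ab}-\xi_a\xi_b)$. This is $(0,1,1)$ for $\xi=dx^0$ and $(-1,0,1)$ for $\xi=dx^3$, and these combine to the dominant tensor $(2,1,-1)$. If $\alpha=0$, take $\xi=dx^3$ and the transverse traceless $h=(2,0,1)$. Then $P\propto h$, which is dominant. In either case there are $h_0$ and $h_3$ of this diagonal form such that the perturbation
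\begin{equation}\label{quartic}
\frac t{4!}\left[(x^0)^4h_0+(x^3)^4h_3\right]
\end{equation}
changes $E$ at $x^0=x^3=0$ by $tQ$, with $Q$ dominant whenever the curvature is small.

For the force, add (\ref{quartic}) to the metric (\ref{model}) with $\kappa=0$ and large $R_0$, where $x^0$ and $x^3$ are Minkowski coordinates in the $(u,v)$ plane. On the horizon $T=T_0+tQ$. This is dominant for large $t$, and $F\to\infty$.

For the entropy, add (\ref{quartic}) to flat space, with a coefficient so large that the source $T_0$ is dominant at the origin $p$. Choose $B$ and the ray as before, with the ray so short that $T_0$ and $Q$ are dominant along it and $dx^3/d\lambda>1/2$. Then add the layer $H(x^0)h_0+H(x^3)h_3$, with $H$ from (\ref{layer}), $r=4$ and $t>0$. The ray, $q$, $\theta$ and $w$ converge as before. On the ray $x^0-x^3=O(\lambda^2+\delta^3\lambda)$. So the ratio of the two exponentials tends to $1$ uniformly for $\lambda\le\delta^{2/3}$, while for $\lambda\ge\delta^{2/3}$ both are smaller than any power of $\delta$. The third derivatives of the layer are smaller than the fourth by a factor $\delta$. Consequently
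\[
T=T_0+o(1)+\frac t\delta\,e^{-x^0/\delta}\left[Q+o(1)\right]
\]
uniformly on the ray. For small $\delta$ this is dominant on the ray, and hence on a narrow light-sheet around it. Finally $I_\delta\to I_0+2\pi t\,w(0)\,Q_{ab}k^ak^b$, which is unbounded in $t$. This proves the assertion.

We have not shown that sources obeying the dominant energy condition suffice in every non-Einsteinian theory. The theorem also treats (\ref{theory}) as exact at all scales, and it concerns the area itself. It does not cover theories with further gravitational fields, truncated effective theories used below their cutoff, or bounds in terms of the Wald entropy \cite{matsuda}.

In conclusion, the maximum force principle implies the holographic principle in every local metric theory of gravity in four dimensions. The holographic principle implies the maximum force unless the cosmological constant is negative. When both hold, their best constants are related by
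\begin{equation}\label{final}
F_{max}=\hbar c\,\eta_{max}=\frac{c^4}{4G},
\end{equation}
where the last equality identifies Newton's constant. Either principle alone can replace the assumption of second-order field equations in Lovelock's theorem. Either one also implies the stronger inequality (\ref{gen}), which has the form proposed in Ref.~\cite{fmw}. By (\ref{ray}) it is an equality on shear-free light-sheets with zero initial expansion, so the relation between entropy and change of area that Refs.~\cite{jacobson,adlam} take as input follows from the existence of a limit.

\end{document}
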